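# Sub-logarithmic Kolmogorov–Sinai entropy of magnetic field lines in anisotropic turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kolmogorov–Sinai entropy $h$ of magnetic field lines at large Kubo number $R$, in the Hamiltonian model of strongly anisotropic turbulence. Earlier scaling arguments gave $h\propto R^{1/2}\ln R$, or growth as $\ln R$ followed by saturation. We prove that $h\le C\ln\ln R$ for every analytic periodic field whose transverse component vanishes transversally. This includes almost every periodic sum of plane waves with random phases and at least five transverse directions. The bound is optimal for smooth fields: arbitrarily weak random modulations of a generic two-dimensional field can give $h\asymp\ln\ln R$, so saturation is not a general law. For Gaussian turbulence in the unbounded plane we prove $h=o(\ln R)$, and $h\le C(\ln R)^{1-\theta}$ with $\theta>0$ for a class of positive short-range correlations. The upper bounds follow from one inequality relating $h$ to the size distribution of the separatrices.

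## 1. Introduction

Magnetic fluctuations braid the field lines of a plasma, so that particles streaming along the lines are carried across the mean field. The resulting transport depends on the rate $h$ at which neighbouring lines separate, the Kolmogorov–Sinai (KS) entropy [1]. For a given spectrum, $h$ is controlled by the Kubo number $R=(\delta B/B_0)(\xi_\parallel/\xi_\perp)$. Here $\delta B/B_0$ is the fluctuation level, and $\xi_\parallel$, $\xi_\perp$ are the correlation lengths. We measure $h$ in units of $1/\xi_\parallel$.

The regime $R\gg1$ has been treated by scaling arguments and simulation. Percolation theory led to $h\propto R^{1/2}\ln R$ [2, 3], but the computations of Ref. [4] showed much slower growth. Milovanov, Bitane and Zimbardo [5] (see also [6]) fitted a logarithm up to $R\approx40$ and observed a further slowing down. They obtained $h\simeq2\ln R$ from resonance overlap, attributed the slowing down to fractal contours, and argued that $h$ finally saturates. We know of no proved general bound better than the trivial $h=O(R)$.

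Large $R$ is also an adiabatic limit. When an asymmetric separatrix is crossed, the adiabatic invariant jumps by a phase-dependent amount of order $R^{-1}\ln R$ [7, 8]. Repeated crossings were studied in Refs. [9, 10]. The jump formula suggests a stretching factor of order $\ln R$ per crossing. It concerns an isolated saddle and excludes exceptional initial data, so it does not by itself bound the entropy of a turbulent field.

Here we prove that the growth of $h$ is slower than logarithmic, and we find the optimal bound in a periodic box. The upper bounds use no averaging. The moving frame and the rescaling of a nilpotent matrix are adapted from the theory of noisy Hamiltonian systems [11, 12]. The lower bound uses a small random modulation, in the spirit of Ref. [13], and complexification of a parameter, an idea found in Refs. [14, 15].

Section 2 defines the model and states the results. The proofs are given in Sec. 3, and the conclusions in Sec. 4.

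## 2. Turbulence model and results

Put $x=\mathbf r_\perp/\xi_\perp$ and $t=z/\xi_\parallel$, and let $H(x,t)$ be the normalized axial vector potential. The field line equations of Ref. [5] become

$$\dot X=RJ\nabla H(X,t),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{1}$$

The field $H$ is random, of class $C^3$, and independent of $R$. It is *homogeneous*: its law is invariant under shifts of $(x,t)$. A deterministic periodic field is made homogeneous by a uniform random shift.

Since the flow preserves area, the field seen from $(X_t,t)$ has the same law for all $t$ [16]. We call this property *stationarity*. Take $X_0=0$ and define

$$h=\lim_{t\to\infty}t^{-1}\,\mathbb E\ln\|\partial X_t/\partial X_0\|.\tag{2}$$

The limit exists by subadditivity. It is the mean positive Lyapunov exponent, which for a periodic field equals the KS entropy of the normalized volume [17].

All statements concern sufficiently large $R$. Positive constants $c,C$ may depend on the field, but not on $R$.

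**Theorem 1.** *Let $H$ be real-analytic on the three-torus, and let $0$ be a regular value of the map $(x,t)\mapsto\nabla H\in\mathbb R^2$. Then*

$$h\le C\ln\ln R.$$

*The hypothesis holds for almost all phases in any finite periodic sum $H=\sum a_{\mathbf k}\cos(\mathbf k\cdot(x,t)+\phi_{\mathbf k})$ that contains five modes with pairwise non-parallel $\mathbf k_\perp$.*

**Theorem 2.** *Let $H$ be a centred homogeneous Gaussian field whose spectral measure has all moments. Suppose that $H(\cdot,0)$ has an isotropic spectral density which is positive on some annulus. Then*

$$h=o(\ln R).$$

*If moreover the covariance of $H(\cdot,0)$ is $f*f\ge0$ with $f$ an isotropic Schwartz function, as for $e^{-|x|^2/2}$, then $h\le C(\ln R)^{1-\theta}$ for some $\theta>0$.*

The first assertion covers power-law spectra with cutoffs.

**Theorem 3.** *Let $H_0(x)$ be a smooth Morse function on the two-torus with distinct critical values. For any $j$ and $\varepsilon>0$ there is a smooth homogeneous field $H$, periodic in $x$ and always $\varepsilon$-close in $C^j$ to a translate of $H_0$, such that*

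$$c\ln\ln R\le h\le C\ln\ln R.$$

The three upper bounds come from one inequality. To state it, write

$$p=\nabla H,\qquad A=\nabla\nabla H,\qquad g=\partial_tH,\qquad L=\ln R.$$

Let $D$ denote differentiation in all three variables, and put $w=\max(1,\|DH\|,\|D^2H\|)$. Let $W(y)$ be the maximum of $w$ and $\|D^3H\|$ on the unit ball about $y\in\mathbb R^3$. Quantities without arguments are taken at the origin, or along the field line. Sums over $s$ run over the nondegenerate critical points of $H(\cdot,0)$. We use three conditions.

* **(A1)** $\mathbb E[W(y)^k;\,|p|<\varrho]\le C_k\min(1,\varrho^2)$ for all $k\ge0$, $y$ and $\varrho>0$.
* **(A2)** For some $\beta\in(0,1]$, $\ \mathbb P(|p|<\varrho,\ |\det A|<\kappa)\le C\varrho^2\kappa^\beta$ whenever $\varrho\le\kappa\le1$.
* **(A3)** For $r\ge1$ and $0<\eta\le1$,
$$\mathbb E\sum_{|s|\le r}|g(0)-g(s)|\,\mathbf 1\{|H(0)-H(s)|\le\eta\}\le Cr^2\eta.$$

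Condition (A3) bounds the flux of field lines through the critical levels.

The *$\eta$-collar* of $s$ is the component of $\{x:|H(x)-H(s)|<\eta\}$ containing $s$, at fixed time. With $Q$ a unit square, define the weighted density of large separatrices

$$\Pi(r,\eta)=\mathbb E\sum_{s\in Q}\frac{w(s)^3}{|\det A(s)|}\,\mathbf 1\{\text{the $\eta$-collar of $s$ leaves the disc }|x-s|<r\}.$$

**Theorem 4.** *Condition (A1) implies $h\le C\ln R$. Under (A1)–(A3), uniformly for $1\le r\le\ln R$,*

$$h\le C\left[r^2\ln\ln R+\Pi(r,1/\ln R)\,\ln R\right].\tag{3}$$

*If in addition $H$ is periodic in $x$, then $h\le C\ln\ln R$.*

## 3. Theoretical analysis

### 3.1. Hamiltonian formulation of the tangent motion

Along a field line, a tangent vector $\xi$ and the quantities $p,g$ obey

$$\dot\xi=RJA\xi,\qquad \dot p=RAJp+\nabla g,\qquad \dot g=R\,\nabla g\cdot Jp+\partial_t^2H.\tag{4}$$

By (A1), $|\dot p|/|p|\le Rw+w/|p|$ has finite mean. By stationarity its integral over bounded time intervals is almost surely finite, so the line never meets $p=0$. Put $n=p/|p|$ and $q=\max(|p|,1/R)$, and define

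$$u=\frac{Jn\cdot\xi}{Rq},\qquad a=q\,n\cdot\xi.$$

Where $q=|p|$, these are the time advance and the energy difference of a neighbouring line.

**Lemma 1.** *For almost all $t$,*

$$\dot u=-\gamma u+Sa,\qquad \dot a=(\dot g+\mu)u+\gamma a,$$

*where $|S|\le 3w/(q|p|)$, $\ |\gamma|\le3w/|p|$ and $|\mu|\le5wq/|p|$.*

*Proof.* For $|p|\ge1/R$ we have $\xi=Ru\,Jp+a\,p/|p|^2$. Differentiating with (4) gives the equations with

$$\gamma=\frac{p\cdot\nabla g}{|p|^2},\qquad \mu=-\partial_t^2H,\qquad S=\frac{p\cdot Ap-Jp\cdot AJp+R^{-1}p\cdot J\nabla g}{|p|^4}.$$

For $|p|<1/R$, the pair $(u,Ra)$ consists of the components of $\xi$ in the orthonormal frame $(Jn,n)$. This frame turns at a rate at most $|\dot p|/|p|\le2w/|p|$. The pair therefore evolves by a traceless matrix with entries at most $3w/|p|$. Also $|\dot g|\le2w$ in this region. The bounds follow. ∎

The large term $\dot g$ is a total derivative and can be removed. Take constants $K\ge1$ and $m$, and put $G=g-m$. By Lemma 1, the vector $\big(K^{-1/2}u,\ K^{1/2}(a-Gu)\big)$ evolves with the matrix

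$$B_{K,m}=\begin{pmatrix}SG-\gamma&S/K\\ K(\mu+2\gamma G-SG^2)&\gamma-SG\end{pmatrix}.\tag{5}$$

Let $M(t)$ be the fundamental matrix of $B_{1,0}$. The map $\xi\mapsto(u,a-gu)$ and its inverse are bounded by polynomials in $R$ and $w$, so $M$ has the exponent (2). For every $\Delta>0$, subadditivity and Gronwall's inequality give

$$h\le\frac{\mathbb E\ln\|M(\Delta)\|}{\Delta},\qquad \ln\|M(\Delta)\|\le\ln\!\big[K(1+|m|)^2\big]+\int_0^\Delta\|B_{K,m}\|\,dt.\tag{6}$$

The second inequality holds line by line. We may therefore choose $K$ and $m$ separately for each line.

### 3.2. The logarithmic bound

Put $\Sigma=w^3/(q|p|)$. Since $|g|\le w$ and $q\le w$, we have $\|B_{1,0}\|\le C\Sigma$.

By (A1), the shell $2^{-j-1}\le|p|<2^{-j}$ contributes at most $C_k\min(1,R2^{-j})$ to $\mathbb E[\Sigma W(y)^k]$. Summation over shells gives, for $\varrho\le1$,

$$\mathbb E[\Sigma W(y)^k]\le C_kL,\qquad \mathbb E[\Sigma;\,|p|\ge\varrho]\le C\ln(e/\varrho),\qquad \mathbb E|p|^{-3/2}\le C.\tag{7}$$

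Thus (6), with $K=1$ and $m=0$, proves $h\le C\ln R$.

From now on assume (A2) and (A3), and set

$$\Lambda=L^{8/\beta},\qquad \Delta=\Lambda^{-50}.$$

Note that $r\le L\le\Lambda^{1/8}$. The Cauchy–Schwarz inequality on each shell, with (A1) and (A2), gives

$$\mathbb E[\Sigma;\ |p|<1/\Lambda,\ |\det A|<1/\Lambda]\le CL\Lambda^{-\beta/2}=CL^{-3}.\tag{8}$$

### 3.3. Critical points and their motion

Call a point $(x,t)$ *$\lambda$-regular* if $|\det A|\ge1/\lambda$ there and $\|D^jH\|\le\lambda$, $j=1,2,3$, within distance $1/\lambda$.

**Lemma 2.** *For large $\lambda$, a $\lambda$-regular point has the following properties.*

*(a) Points within distance $\lambda^{-4}$ are $2\lambda$-regular. On the fixed-time disc of that radius, $p$ is injective and $\det A$ stays within a factor $2$ of its central value.*

*(b) If $|p|\le\lambda^{-7}$, there is a critical point at the same time within distance $2\lambda^2|p|$.*

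*(c) If $p=0$, the point continues for a time $\lambda^{-8}$ in both directions as a branch $s(t)$ of $2\lambda$-regular critical points, with $|\dot s|\le2\lambda^3$. The value $H(s(t),t)$ has first derivative $g(s(t),t)$ and second derivative bounded by $3\lambda^4$.*

*Proof.* The central Hessian $A_0$ satisfies $\|A_0^{-1}\|\le\lambda^2$. Hence $\|A_0^{-1}A-I\|\le1/\lambda$ within distance $\lambda^{-4}$, which gives (a). The contraction $x\mapsto x-A_0^{-1}p(x)$ gives (b). The equation $\dot s=-A^{-1}\nabla g$ gives (c). ∎

By (a), a unit square contains at most $C\lambda^8$ critical points that are $\lambda$-regular at a given time. For a $2\Lambda$-regular critical point $s$, using $p$ as the integration variable gives

$$\int_{|x-s|\le\Lambda^{-5}}\Sigma\,dx\le CL\,\frac{w(s)^3}{|\det A(s)|}\le CL\Lambda^4.\tag{9}$$

We also need an elementary estimate. If $|f''|\le N$ on an interval of length $\ell$, then

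$$\operatorname{meas}\{|f|\le\eta,\ |f'|\ge\kappa\}\le(1+2N\ell/\kappa)\,4\eta/\kappa.\tag{10}$$

To see this, cut the interval into pieces of length at most $\kappa/2N$. On each piece that meets the set, $|f'|\ge\kappa/2$.

Call a $4\Lambda$-regular critical point $s'$ *exceptional* if, at the same time, there is a $4\Lambda$-regular critical point $s$ with

$$|s-s'|\le r+2,\qquad |H(s)-H(s')|\le\Lambda^{-35},\qquad |g(s)-g(s')|\ge1/\Lambda.$$

**Lemma 3.** *The mean number of exceptional points per unit area is at most $C\Lambda^{-9}$.*

*Proof.* Take a time interval of length $\ell=(4\Lambda)^{-8}$. By Lemma 2, all pairs $(s',s)$ with $s'\in Q$ that occur during it lie on at most $Cr^2\Lambda^{16}\le C\Lambda^{17}$ pairs of branches, each defined on the whole interval.

Apply (10) to the difference of the two critical values, with $N=C\Lambda^4$. Each pair is exceptional for a time at most $C\Lambda^{-34}$. Summing over the pairs and dividing by $\ell$ gives the claim, by homogeneity in $t$. ∎

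### 3.4. Encounters with critical points

Call a critical point $s$ at time $t_0$ *good* if:

1. it is $2\Lambda$-regular;
2. $\|D^jH\|\le L$, $j=1,2,3$, on the cylinder $|x-s|\le r+3$, $|t-t_0|\le1$;
3. its $(1/L)$-collar lies in the disc $|x-s|<r$.

If $H$ is periodic in $x$, we fix $r$ larger than the diameter of the period cell and drop condition 3.

Let $\mathcal M$ be the event that, at some $t_0\in[0,\Delta]$, the line is within $\Lambda^{-60}$ of a good point $s$. On $\mathcal M$ choose one such encounter; the bounds below do not depend on the choice. Continue $s$ to a branch $s(t)$ of $4\Lambda$-regular points on $[0,\Delta]$, and put

$$\delta(t)=H(X_t,t)-H(s(t),t),\qquad \eta=\Lambda^{-119}.$$

Then $|\delta(t_0)|\le\eta$ and $\dot\delta=g(X_t,t)-g(s(t),t)$.

The line stays in the collar of $s$ throughout $[0,\Delta]$. Indeed, $dH(X_t,t)/dt=g$, so as long as the line is in the disc,

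$$|H(X_t,t_0)-H(s,t_0)|\le\eta+2L\Delta<1/L,$$

and it cannot reach the boundary of the collar. Consequently, on $[0,\Delta]$,

$$|X_t-s(t)|\le r+1,\qquad |\delta(t)|\le\Lambda^{-49},\tag{11}$$

and the derivatives of $H$ are bounded by $L$ within spatial distance $2$ of the line. In the periodic case these statements hold with $s(t)$ replaced by its periodic image nearest to $X_t$.

**Lemma 4.** $\mathbb P(\mathcal M)\le Cr^2\Delta$.

*Proof.* If $|\delta(0)|>2\eta$, then

$$\int_0^\Delta|\dot\delta|\,\mathbf 1\{|\delta|\le2\eta\}\,dt\ge\eta.$$

By (11), the integrand is bounded by the sum in (A3), centred at $(X_t,t)$, with parameters $r+1$ and $2\eta$. Stationarity and Markov's inequality bound the probability of this case by $Cr^2\Delta$.

Suppose that $|\delta(0)|\le2\eta$. The event that $|p|<\Lambda^{-25}$ initially has probability at most $C\Delta$. For the remaining event, average the starting point over $Q$.

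If the event occurs for some starting point in $Q$, the derivatives are bounded by $L$ on $Q$. There are at most $Cr^2\Lambda^8$ candidates for $s(0)$. For each, apply (10) on lines parallel to the two axes. The set $\{|H-H(s(0))|\le2\eta,\ |p|\ge\Lambda^{-25}\}$ then has area at most $CL\Lambda^{50}\eta$ in $Q$. The total is at most $C\Lambda^{59}\eta\le C\Delta$. ∎

### 3.5. Kolmogorov–Sinai entropy: the upper bound

Fix $t\in[0,\Delta]$. By stationarity, (7) and (8) apply at $(X_t,t)$.

*Lines without an encounter.* Use $K=1$, $m=0$. We split $\mathbb E[\Sigma;\mathcal M^c]$ into four parts.

* The part with $|p|\ge\Lambda^{-63}$ is at most $C\ln L$, by (7).
* The part with smaller $|p|$ and $|\det A|<1/\Lambda$ is at most $CL^{-3}$, by (8).
* Suppose some $\|D^jH\|$, $j=1,2,3$, exceeds $L$ on the cylinder of radius $r+4$ and half-height $1$ about the point. Cover the cylinder by $CL^2$ unit balls and use (7) with $k=3$. This part is at most $C$.
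* Otherwise Lemma 2 gives a critical point within $\Lambda^{-60}$ that satisfies conditions 1 and 2. On $\mathcal M^c$ it must violate condition 3. Averaging the observation point over space and using (9) bounds this part by $CL\,\Pi(r,1/L)$. In the periodic case this part is empty.

Hence

$$\mathbb E[\|B_{1,0}\|;\mathcal M^c]\le C[\ln L+L\,\Pi(r,1/L)].\tag{12}$$

*Lines with an encounter.* Use $K=L$ and $m=g(s,t_0)$. Along the line $w\le L$ and $|G|\le2L$, so (5) gives

$$\|B_{L,m}\|\le C\left(\frac{\Sigma}{L}+\frac{L^3}{|p|}+L^2\Sigma|G|\right).\tag{13}$$

The first term has bounded mean, by (7). By Hölder's inequality and Lemma 4, the second contributes at most $CL^3\,\mathbb P(\mathcal M)^{1/3}\le C$. For the third we show that

$$\mathbb E[\Sigma|G|;\mathcal M]\le CL^{-2}.\tag{14}$$

The part with $|p|\ge\Lambda^{-20}$ is at most $2L^4\Lambda^{40}\,\mathbb P(\mathcal M)\le CL^{-2}$. The part with smaller $|p|$ and $|\det A|<1/\Lambda$ is at most $CL^{-2}$, by (8).

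In the remaining case $(X_t,t)$ is $\Lambda$-regular. There is then a $2\Lambda$-regular critical point $s'$ within distance $2\Lambda^{-18}$. Taylor's formula at $s'$ and (11) give

$$|H(s',t)-H(s(t),t)|\le2L\Lambda^{-36}+\Lambda^{-49}\le\Lambda^{-35}.$$

If $s'$ is not exceptional, then $|g(s',t)-g(s(t),t)|<1/\Lambda$. We also have $|g(X_t,t)-g(s',t)|\le2L\Lambda^{-18}$ and $|g(s(t),t)-m|\le C\Lambda^4\Delta$. Thus $|G|\le C/\Lambda$, and the contribution is at most $CL/\Lambda$.

If $s'$ is exceptional, (9) and Lemma 3 bound the contribution by $2L\cdot CL\Lambda^4\cdot\Lambda^{-9}$. This proves (14), and so $\mathbb E[\|B_{L,m}\|;\mathcal M]\le C$.

Inserting these bounds in (6), we obtain

$$h\le\Delta^{-1}\,\mathbb P(\mathcal M)\ln(4L^3)+C[\ln L+L\,\Pi(r,1/L)].$$

The term with $\Pi$ is absent in the periodic case. Lemma 4 completes the proof of Theorem 4. ∎

### 3.6. Periodic fields

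We check (A1)–(A3) under the hypothesis of Theorem 1. The set $p=0$ is a finite union of closed analytic curves $(s(\sigma),t(\sigma))$. Near these curves $(\sigma,p)$ are coordinates, which gives (A1).

The function $\det A$ cannot vanish identically on one of the curves. Suppose it did. Transversality would force $A$ to have rank one, with $\nabla g$ outside its range. The identity $As'+t'\nabla g=0$, where primes denote $\sigma$-derivatives, would give $t'=0$ and $As'=0$. Since $A$ is symmetric, $s'\cdot\nabla g\ne0$. Then $g$ would be strictly monotone along a closed curve, which is impossible.

The zeros of $\det A$ on the curves therefore have finite order. Hence $|\det A|<C\kappa$ only on a $\sigma$-set of measure $O(\kappa^\beta)$. As $\det A$ is Lipschitz, (A2) follows.

For (A3), put $f_x(\sigma)=H(x,t(\sigma))-H(s(\sigma),t(\sigma))$. Then $f_x'=[g(x,t)-g(s,t)]\,t'$, so the left side of (A3) is at most

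$$Cr^2\int dx\int|f_x'|\,\mathbf 1\{|f_x|\le\eta\}\,d\sigma.$$

In a compact analytic family the number of intervals of monotonicity is uniformly bounded [18]. Each contributes at most $2\eta$ to the inner integral. This proves (A3).

Finally, consider a sum of plane waves. The derivatives of $p$ with respect to the phases span $\mathbb R^2$ unless four of the five distinguished cosines vanish. These are four independent conditions, so for almost all phases they hold at no point of the three-torus. The parametric transversality theorem then shows that $0$ is a regular value for almost all phases. Theorem 1 follows. ∎

### 3.7. Gaussian fields and the percolation property

A field as in Theorem 2 is the sum of a field independent of $p(0)$ and a term linear in $p(0)$, whose coefficients have bounded derivatives. The vector $p(0)$ is nondegenerate, and Gaussian suprema have all moments. This gives (A1).

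The three entries of $A(0)$ form a nondegenerate Gaussian vector independent of $p(0)$. Conditioning on the diagonal entries gives (A2) with $\beta=1/2$.

Let $\varphi$ be the density of $p$ at zero, and let $Y=H(0)-H(s)$. By the Kac–Rice formula [19], the left side of (A3) equals

$$\varphi\int_{|s|\le r}\mathbb E\big[\,|\det A(s)|\,|g(0)-g(s)|;\ |Y|\le\eta\ \big|\ p(s)=0\big]\,ds.$$

Let $F$ be the planar spectral density. Regression on the gradient changes only the imaginary part of $e^{-ik\cdot s}-1$. The conditional variance $\sigma^2$ of $Y$ therefore satisfies

$$\sigma^2\ge\int(1-\cos k\cdot s)^2F(k)\,dk\ge c\min(1,|s|^4).$$

Condition further on $Y=\sigma\zeta$. Each entry of $A(s)$, and the difference $g(0)-g(s)$, then has $L^3$ norm at most $C(1+|\zeta|)$ times its unconditional standard deviation. For the difference, that deviation is $O(\min(1,|s|))$. The integrand is thus at most

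$$C\eta\min(1,|s|)/\sigma\le C\eta\max(1,1/|s|),$$

which proves (A3).

It remains to estimate $\Pi$. By Kac–Rice, the weighted density of critical points with a given local property is $\varphi\,\mathbb E[w^3;\text{property}\mid p=0]$. The total weighted density is therefore finite. By Cauchy–Schwarz, points with $|H(s)|\le\eta$ contribute $O(\eta^{1/2})$, and points that are not $\lambda$-regular contribute $O(\lambda^{-1/4})$.

We now use a theorem of Muirhead, Rivera and Vanneuville [20]. It applies to a centred homogeneous $C^3$ planar Gaussian field with the symmetries of the square, whose covariance tends to zero and whose spectral support contains an open disc. For each $b>0$, all components of $\{H\ge b\}$ are then almost surely bounded.

These hypotheses hold for $\pm H(\cdot,0)$. Applying the theorem at rational levels shows that every $s$ with $H(s)\ne0$ has a bounded collar of width $|H(s)|/2$. By dominated convergence, $\Pi(r,\eta)\to0$ as $r\to\infty$ and $\eta\to0$. Taking $r=L^{1/3}$ in (3) gives $h=o(L)$.

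Under the additional hypothesis of Theorem 2, Muirhead and Vanneuville [21] proved that $\{H\ge0\}$ joins the unit circle to the circle of radius $r$ with probability at most $Cr^{-\theta_0}$, for some $\theta_0>0$. If $|H(s)|>\eta$, then $H$ has a constant sign on the $\eta$-collar of $s$. The $\lambda$-regular critical points in $Q$ have total weight at most $C\lambda^{12}$. Hence

$$\Pi(r,\eta)\le C\big(\eta^{1/2}+\lambda^{-1/4}+\lambda^{12}r^{-\theta_0}\big).$$

Taking $r=L^{1/3}$ and $\lambda=r^{\theta_0/13}$ in (3) completes the proof of Theorem 2. ∎

### 3.8. A slowly moving separatrix

We turn to Theorem 3. Choose a saddle of $H_0$ and normalize its value to zero. Its separatrix is a figure eight. On one side, the nearby level lines $H_0=E$ follow one loop each; on the other, a single line follows both loops. We may take the first side to be $E<0$, since changing the sign of $H$ amounts to a reflection of the plane.

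Fix one loop, and let $T(E)$ be the period, at $R=1$, of the level line that follows it. Near the saddle there are coordinates in which $H_0=x_1x_2$ and the area form is $k(x_1x_2)\,dx_1dx_2$, with $k$ smooth and positive [22]. Therefore

$$T(E)=-\nu k(E)\ln|E|+T_\nu(E),\tag{15}$$

where $\nu=1$ for $E<0$, $\nu=2$ for $E>0$, and $T_\nu$ is smooth up to $E=0$.

On the chosen loop take a flow box $0\le\vartheta\le\vartheta_0$, $|E|\le2E_0$, in which $J\nabla H_0=\partial_\vartheta$. Let $V=\chi(\vartheta)\zeta(E)$ be smooth and supported inside the box, with $\int\chi=1$ and $\zeta=1$ on $[-E_0,E_0]$. For small $\kappa>0$, define $H$ on $0\le t\le4$ in alternating stages.

* *Ramps*, on $[0,1]$ and $[2,3]$. Here $H=H_0+\alpha(t)V$. The smooth function $\alpha$ rises from $0$ to $\kappa$ on the first ramp and falls back on the second. It is constant near the ends of the ramps, and $\alpha'=\kappa$ on $[1/3,2/3]$.
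* *Pauses*, on $[1,2]$ and $[3,4]$. Here $H=H_*+\psi(t)\,(d\,H_*+bH_*^2/2)$, with $H_*=H_0+\kappa V$ and $H_*=H_0$ respectively. The function $\psi$ is a smooth bump of unit integral inside the pause. The pair $(d,b)$ is uniform on $[-\kappa,\kappa]^2$.

Repeat this cycle with independent pairs in all pauses, and shift uniformly in space and time. As $\kappa\to0$, the field tends to a translate of $H_0$ in every $C^j$.

For small $\kappa$ the critical points are those of $H_0$ and are uniformly nondegenerate, so (A1) and (A2) hold. During a ramp, $g$ is supported in the flow box, where $|p|\ge c$. During a pause, $|g(x)-g(s)|\le C|H(x)-H(s)|$. These facts give (A3). The upper bound in Theorem 3 follows from Theorem 4.

At integer times we use the coordinates $(u,a)$ with $q=|p|$. The tangent map of each stage is then a matrix in $SL_2(\mathbb R)$.

**Lemma 5.** *On a set of initial points of area at least $c$, the lower left entry of the matrix of the rising ramp has modulus at least $cL$.*

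*Proof.* In the box, for $|E|<E_0$, we have $\dot\vartheta=R$ and $\dot E=-R\alpha\chi'$. Integration by parts gives the exact return map to $\vartheta=0$:

$$E_{n+1}=E_n+\frac1R\int\alpha'(t_n+\vartheta/R)\,\chi(\vartheta)\,d\vartheta,\qquad t_{n+1}=t_n+\frac{T(E_{n+1})}R.\tag{16}$$

Label an initial point by its energy $E_{\rm in}$ and its first arrival time $t_{\rm in}\in[0,T_{\rm in}/R)$, where $T_{\rm in}=T(E_{\rm in})$. The area element is $R\,dt_{\rm in}\,dE_{\rm in}$. The required entry is $-\partial E_{\rm out}/\partial t_{\rm in}$.

Away from $E=0$, (16) is a first-order scheme of step $1/R$ for the vector field $(T(E),\alpha'(t))$ in the $(t,E)$ plane. Over $O(R)$ steps it approximates the flow and its derivative with error $O(1/R)$. The flow conserves

$$I=\int_0^ET(E')\,dE'-\alpha(t).$$

Take $E_{\rm in}<0$ in the fixed interval for which the curve of constant $I$ reaches $E=0$ at a time in $[0.45,0.55]$. For small $\kappa$, the orbits stay in $|E|<E_0$. We follow the variation $(\delta t,\delta E)=(1,0)$ through three intervals.

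*Before the crossing.* Initially $\alpha'=0$, so the variation equals the vector field divided by $T_{\rm in}$. The linearized flow preserves this relation. Choose $n_0$, independently of $t_{\rm in}$, with $t_{n_0}=0.4+O(1/R)$. At this step,

$$\delta E=\kappa/T_{\rm in}+O(1/R),\qquad \delta t=O(1).$$

As $t_{\rm in}$ runs through its range, $RE_{n_0}/\kappa$ thus advances almost uniformly by $1+O(1/R)$. For at least a third of the range it is at distance at least $1/4$ from the integers. We keep these initial points.

*The crossing.* Until the first step $n_1$ with $t_{n_1}\ge0.6$, the energies form an arithmetic progression of step $\kappa/R$, with $|E_n|\ge\kappa/4R$. The variation $\delta E$ is constant. The times are Riemann sums of the integrable function $T$, so $I$ changes by $o(1)$ and $E_{n_1}\ge c$. By (15),

$$\frac1R\sum_{n_0<n\le n_1}T'(E_n)=\frac{k(0)}\kappa(L-2L)+O(1).$$

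Hence $\delta t=-k(0)L/T_{\rm in}+O(1)$ at step $n_1$.

*After the crossing.* The variation $\delta I=T\,\delta E-\alpha'\,\delta t$ now equals $\kappa k(0)L/T_{\rm in}+O(1)$. It is conserved up to $O(L/R)$. At the end of the ramp $\alpha'=0$, so

$$\frac{\partial E_{\rm out}}{\partial t_{\rm in}}=\frac{\kappa k(0)L}{T_{\rm in}T(E_{\rm out})}+O(1).\qquad∎$$

### 3.9. Absence of saturation

It remains to exclude cancellation between successive ramps. Take a uniformly distributed initial point. The $j$th pause moves the point along the flow of $RJ\nabla H_*$ for a time

$$\sigma_j=1+d_j+b_jH_*(x).$$

Its tangent matrix is an upper triangular unipotent matrix determined by $x$ and $\sigma_j$, multiplied on the right by

$$U(b_j)=\begin{pmatrix}1&b_j\\0&1\end{pmatrix}.$$

The tangent matrix of $n$ pauses, each followed by a ramp, is therefore

$$\mathcal N=N_nU(b_n)\cdots N_1U(b_1).$$

The matrices $N_j\in SL_2(\mathbb R)$ depend only on the initial point and on $\sigma_1,\dots,\sigma_j$. The lower left entry $l_j$ of $N_j$ is that of the corresponding ramp.

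The change of variables from the $(d_j,b_j)$ to the $(\sigma_j,b_j)$ is triangular with unit Jacobian. Given the initial point and all the $\sigma_j$, the $b_j$ are thus independent and uniform on intervals $I_j\subset[-\kappa,\kappa]$. Each $I_j$ is a slice of a parallelogram of area $4\kappa^2$ and width $O(\kappa)$. Hence $\mathbb P(|I_j|<y)\le Cy$ and $\mathbb E\ln(1/|I_j|)\le C$.

If $P$ is a complex affine function and $b$ is uniform on $I\subset[-1,1]$, then

$$\mathbb E\ln|P(b)|\ge\ln|P(i)|-\ln(6e/|I|).\tag{17}$$

It suffices to check $P=b-z$. For $|z|\ge2$ we have $|b-z|\ge|i-z|/3$. For $|z|<2$ we have $|i-z|\le3$ and $\mathbb E\ln|b-z|\ge\ln(|I|/2e)$.

Apply (17), one variable at a time, to $P=(1,i)\,\mathcal N\,(0,1)^{\mathsf T}$. This function is affine in each $b_j$, and $|P|\le\|\mathcal N\|$ for real arguments. We obtain

$$\mathbb E\ln\|\mathcal N\|\ge\mathbb E\ln|P(i,\dots,i)|-Cn.\tag{18}$$

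Put $v^0=(0,1)^{\mathsf T}$, $v^j=N_jU(i)v^{j-1}$ and $Z_j=\operatorname{Im}\big(v^j_1\overline{v^j_2}\big)$. Real unimodular matrices preserve this form. Direct calculation gives

$$Z_j=Z_{j-1}+|v_2^{j-1}|^2,\qquad \operatorname{Im}\big(v_2^j\,\overline{v_2^{j-1}}\big)=l_jZ_j,$$

with $Z_0=0$ and $Z_1=1$. Since $|v_2^{j-1}|^2\le Z_j$, it follows that $|v_2^j|^2\ge l_j^2Z_j$. Thus $Z_{j+1}\ge(1+l_j^2)Z_j$, and

$$|P(i,\dots,i)|^2=|v^n|^2+2Z_n\ge\prod_{j<n}(1+l_j^2).$$

The starting point of every ramp is uniformly distributed, and half of the ramps are rising. Lemma 5 and (18) give

$$\mathbb E\ln\|\mathcal N\|\ge c(n-2)\ln L-Cn.$$

The elapsed time is $2n$. The changes of coordinates at the two ends have integrable logarithmic norms, because $\mathbb E\,\big|\ln|p|\big|<\infty$. Letting $n\to\infty$ yields $h\ge c\ln\ln R-C$, which proves Theorem 3. ∎

### 3.10. Summary of the discussion

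In the variables of Sec. 3.1, the only part of the stretching rate whose mean grows with $R$ is the term of order $|p|^{-2}$ near critical points. Its mean is $O(\ln R)$. This term is a pure shear, whose direction is fixed by the value of $\partial_tH$ at the critical point.

Repeated passages near one saddle give almost parallel shears, and the strengths of parallel shears add. The factor $\ln R$ therefore enters the stretching factor of a crossing, and only its logarithm enters the entropy. In the unbounded plane, a line may meet many saddles along one long contour. The term $\Pi$ in (3) accounts for this.

## 4. Conclusions

Under the nondegeneracy condition (A1), the entropy of the model (1) grows at most as $\ln R$, which excludes the law $R^{1/2}\ln R$. The logarithmic law also fails asymptotically, both for generic analytic periodic fields and for the Gaussian fields of Theorem 2. This proves a slowing down of the kind reported in Refs. [4, 5]. Fractal contours are not required for it, since five plane waves suffice.

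In a periodic box the optimal bound under (A1)–(A3) is $\ln\ln R$, so the saturation proposed in Ref. [5] does not hold in general. A double logarithm is hard to distinguish from saturation numerically: it rises only from about $1.3$ to $1.5$ between $R=40$ and $R=100$.

The results concern the Hamiltonian model with a fixed smooth field. The lower bound is proved for the modulated fields of Theorem 3 only, and we do not claim that the Gaussian bounds are sharp. Finally, (2) is the mean of a logarithm. The growth rate of the length of a material curve can be dominated by rare field lines, and a power law for that quantity is not excluded.
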